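\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{question}[theorem]{Question}
\newtheorem{terminology}[theorem]{Terminology}

\newcommand{\CZF}{\ensuremath{\mathrm{CZF}}}
\newcommand{\CZFP}{\ensuremath{\mathrm{CZF}_{\mathcal P}}}
\newcommand{\IZF}{\ensuremath{\mathrm{IZF}}}
\newcommand{\ZFC}{\ensuremath{\mathrm{ZFC}}}
\newcommand{\IKPP}{\ensuremath{\mathrm{IKP}(\mathcal P)}}
\newcommand{\IDO}{\ensuremath{\mathrm{ID}^i_1(\mathcal O)}}
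\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\apart}{\mathrel{\#}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\emp}{\langle\rangle}
\newcommand{\BH}{\psi_\Omega(\varepsilon_{\Omega+1})}

\title{Completing the Cauchy Completion Constructively}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Without Countable Choice the Cauchy reals need not be Cauchy complete, so the process of adding limits to the rationals has to be iterated. We show that every non-zero ordinal is the exact length of this iteration in some topological model of Intuitionistic Zermelo-Fraenkel set theory. We then show that Constructive Zermelo-Fraenkel set theory, even with Power Set, does not prove that the iteration ever stops. Without Power Set, it does not prove that there is a least Cauchy complete set of reals containing the rationals.
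\end{abstract}

\section{Introduction}

Classically, there is little to choose between the usual constructions of the real line. Once Excluded Middle and Countable Choice are both dropped they come apart, and one has to decide what a ``\emph{completion}'' of the rationals is for. If analysis is to be done with sequences, the natural request is for a set $M$ of Dedekind reals such that:
\begin{itemize}
\item $M$ contains the rationals,
\item every Cauchy sequence in $M$ has its limit in $M$,
\item $M$ is contained in every other set with these two properties.
\end{itemize}
We call such a set the \emph{Cauchy completion} of $\Q$.

The set of all Dedekind reals can be too large, as is shown by the topological models of Fourman and Hyland \cite{FH}. Escard\'o and Simpson \cite{ES1,ES2} found that the Cauchy completion is what gives the interval its universal property in a topos, and asked whether the Cauchy reals, the limits of rational sequences, might be too small. Lubarsky \cite{Lub} proved that they can be: Intuitionistic Zermelo-Fraenkel, \IZF, does not prove that the Cauchy reals are Cauchy complete. This leaves three ways to obtain the completion.
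\begin{enumerate}
\item From above, by intersecting all Cauchy complete sets containing $\Q$. This is available in any topos, and relies on Power Set.
\item From below, by setting $C_0=\Q$, letting $C_{\alpha+1}$ consist of the limits of sequences in $C_\alpha$, and continuing through the ordinals until nothing new appears.
\item By postulating a freely generated structure. This is done in Homotopy Type Theory \cite[Section 11.3]{HoTT}, and Booij \cite{Booij} proved that the result is the least Cauchy complete subset of the Dedekind reals containing $\Q$.
\end{enumerate}

\noindent Two questions arise. How long can the second construction take? And does the completion exist in Constructive Zermelo-Fraenkel, \CZF, which has a set of Dedekind reals but has neither Power Set nor an axiom for inductive definitions? We recall the latter being asked on MathOverflow. For the former, the best published lower bound known to us is Lubarsky's, that $C_1$ may differ from $C_2$. In this paper we answer both questions. \\

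\noindent Since the sequences involved are countable, one might expect $\omega_1$ steps to be enough. In fact there is no bound.

\begin{restatable*}{theorem}{ThmLength}\label{thm:length}
Let $\lambda\geq1$ be an ordinal.
\begin{enumerate}
\item There is a topological model of \IZF\ which satisfies $\R=C_\lambda$ and which, for every $\alpha<\lambda$, fails to satisfy ``$C_\alpha$ is complete''.
\item There is a topological model of \IZF\ which, for every $\alpha<\lambda$, satisfies ``$C_\alpha$ is not complete''.
\end{enumerate}
\end{restatable*}

\noindent In \IZF\ the iteration does stop somewhere. To show that this is not so in weaker theories we use an idea of Matthews and Rathjen \cite{MR}. They proved that \CZFP, which is \CZF\ with Power Set, cannot show that the constructible functions from $\omega$ to $\omega$ all appear by some level of $\mathrm L$. If it could, then realizability with sets of witnesses \cite{Rat}, followed by ordinal analysis \cite{CR}, would place such a level below the Bachmann-Howard ordinal, whereas classically $\mathrm L$ acquires new reals well beyond that point.

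Their argument cannot be applied to our hierarchy as it stands, because classically $C_1$ is already complete. What we add is a formal space, built in \CZF\ from an arbitrary relation, over which one step of taking limits imitates one step in generating the well-founded part of that relation. The bound on witnesses can then be applied in the ground universe.

\begin{restatable*}{theorem}{ThmPower}\label{thm:power}
\CZFP\ does not prove that there is an ordinal $\alpha$ for which $C_\alpha$ is complete. Thus, it does not prove that $\bigcup_{\alpha}C_\alpha$ is a set.
\end{restatable*}

\noindent Of course, \CZFP\ can still carry out the construction from above. In \CZF\ itself, the same spaces rule out every possible construction.

\begin{restatable*}{theorem}{ThmCZF}\label{thm:czf}
\CZF\ does not prove that there is a complete set of reals which contains $\Q$ and is contained in every complete subfield of $\R$. In particular, it proves neither that $\Q$ has a Cauchy completion, nor that there is an initial Cauchy complete Archimedean ordered field.
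\end{restatable*}

\noindent This should be compared with the theorem of Lubarsky and Rathjen \cite{LR} that the Dedekind reals need not form a set when Subset Collection is weakened to Exponentiation. In our setting $\R$ is a set and is a complete field, and what cannot be found is a smallest one.

Arguing inside \CZF\ about its own sheaf models is a method we take from Gambino \cite{Gam} and from van den Berg and Moerdijk \cite{BM}. The way we attach isolated points to Cantor space is reminiscent of Joyal's double, as used in \cite{BM}, and of Dowker's locally zero-dimensional space of positive dimension \cite{Dow}.

\section{Real Numbers Without Choice}

We refer to \cite{AR} for the development of \CZF. Its logic is intuitionistic and its axioms are Extensionality, Pairing, Unions, Infinity, Set Induction, Bounded Separation, Strong Collection and Subset Collection. Adding Power Set gives \CZFP, and adding Full Separation as well gives \IZF. We use Subset Collection in the form of \emph{Fullness}: for any sets $A$ and $B$ there is a set $F$ of total relations from $A$ to $B$ such that every total relation from $A$ to $B$ includes a member of $F$. Until the end of Section~\ref{sec:limits} we work in \CZF. After that our background theory is \ZFC.

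\begin{defn}
A \emph{real} is a set $x\subseteq\Q$ such that some rational is in $x$ and some rational is not, $q\in x\leftrightarrow\exists r\in x\,(q<r)$, and $q\in x\vee r\notin x$ whenever $q<r$.
\end{defn}

\noindent The reals form a set $\R$, and we identify each rational with its cut. We write $x\apart y$ for $x<y\vee y<x$. If $x\apart y$, then $x\apart z$ or $z\apart y$ for every real $z$. By a \emph{subfield} of $\R$ we mean a subset which contains $\Q$ and is closed under $+$, $-$, $\times$, $\max$, $\min$ and inverses of elements apart from $0$. These operations are \emph{strongly extensional}: if two values are apart, then so is some pair of corresponding arguments.

\begin{defn}
For a set $X\subseteq\R$, let $\Lim(X)$ be the set of reals which are limits of sequences $f\colon\omega\to X$. We say that $X$ is \emph{complete} if $\Lim(X)\subseteq X$.
\end{defn}

\begin{terminology}
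One may either require that $|x-f(n)|\leq2^{-n}$ for all $n$, which corresponds to Cauchy sequences with a modulus, or allow arbitrary convergent sequences. All of our results hold on both readings. The sequences we construct have rate $2^{-n}$, and of the sequences we are given we use only that they converge.
\end{terminology}

\noindent It is convenient to index the iteration by arbitrary sets.

\begin{defn}
By set recursion, let $C_a\coloneqq\Q\cup\bigcup_{b\in a}\Lim(C_b)$. Let $C$ be the class $\bigcup_aC_a$.
\end{defn}

\begin{prop}\label{prop:basic} For all sets $a$ and $a'$:
\begin{enumerate}
\item If $a\subseteq a'$ then $C_a\subseteq C_{a'}$. Moreover, $C_{a\cup\{a\}}=\Lim(C_a)$.
\item $C_a=C_{\rank(a)}$, where $\rank(a)=\bigcup\{\rank(b)+1\mid b\in a\}$.
\item If $X\supseteq\Q$ is complete, then $C\subseteq X$.
\item $C$ is a set if and only if some $C_b$ is complete, and then $C=C_b$.
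\end{enumerate}
\end{prop}

\begin{proof}
The first item holds because $X\subseteq\Lim(X)$. The next two follow by Set Induction. If $C_b$ is complete, then $C=C_b$ by the third item. If $C$ is a set, then Strong Collection gives a set $b$ with $C\subseteq C_b$, and so $\Lim(C_b)\subseteq C\subseteq C_b$.
\end{proof}

\begin{remarks}\,
\begin{itemize}
\item Under Countable Choice, or under Excluded Middle, $C_1=\R$.
\item In \IZF\ the class $C$ is a set by Separation. It is also a set in \CZF\ with the Regular Extension Axiom, by Aczel's theorem on bounded inductive definitions (see \cite{AR}).
\end{itemize}
\end{remarks}

\noindent We shall compare this hierarchy with the following one.

\begin{defn}
Let $T$ be a set and ${\prec}\subseteq T\times T$ a set. For $S\subseteq T$ put
\[
\Gamma(S)\coloneqq\{t\in T\mid\forall t'\prec t\;(t'\in S)\}.
\]
We call $S$ \emph{progressive} if $\Gamma(S)\subseteq S$. By set recursion, let $A_a\coloneqq\bigcup_{b\in a}\Gamma(A_b)$.
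\end{defn}

\noindent By Set Induction, every progressive subclass of $T$ includes every $A_a$.

\section{Heyting-Valued Models}

We use the definitions of \cite{BM}. Let $\PP$ be a preordered set, whose elements we call \emph{conditions}, and write $\dn p$ for $\{q\mid q\leq p\}$. A \emph{sieve on $p$} is a downward closed subset of $\dn p$.

\begin{defn}
A \emph{formal space} is a preordered set with a notion of a sieve \emph{covering} a condition such that:
\begin{itemize}
\item $\dn p$ covers $p$,
\item if $U$ covers $p$ and $q\leq p$, then $U\cap\dn q$ covers $q$,
\item if $U$ covers $p$, and $U'$ is a sieve on $p$ with $U'\cap\dn q$ covering $q$ for all $q\in U$, then $U'$ covers $p$.
\end{itemize}
It is \emph{presentable} if there is a function giving, for each $p$, a set of sieves on $p$ such that a sieve covers $p$ exactly when it includes one of them.
\end{defn}

\noindent For any downward closed set $U$, we say that $U$ covers $p$ if $U\cap\dn p$ does. A property holds \emph{locally below $p$} if it holds of all members of some set covering $p$.

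A presentable formal space has a Heyting-valued model. Its elements, the \emph{names}, are functions $a$ from a set $\dom(a)$ of names to truth values, where a truth value is a downward closed set containing every condition that it covers. We write $p\Vdash\varphi$ if $p$ belongs to the value of $\varphi$, and $\Vdash\varphi$ if every condition does.

\begin{theorem}[\cite{Gam}; see \cite{BM} 4.3]\label{thm:sound}
If $\CZF\vdash\varphi$, then \CZF\ proves that $\Vdash\varphi$ over every presentable formal space.
\end{theorem}

\noindent We need the following standard features of the semantics.
\begin{enumerate}[label=(F\arabic*)]
\item Forcing is inherited by smaller conditions, and whatever is forced locally below $p$ is forced by $p$. The clauses for $\wedge$, $\to$ and $\forall$ are Kripke's. A condition forces a disjunction or an existential statement if and only if, locally below it, a disjunct or an instance is forced. For $\exists y\in a$ the instances can be taken from $\dom(a)$.
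\item For a bounded formula, the conditions which force it form a set, uniformly in the parameters.
\item A set $Y$ of pairs $\langle x,p\rangle$, each consisting of a name and a condition, determines a name, which we also call $Y$. We have $q\Vdash y\in Y$ if and only if, locally below $q$, each condition $r$ satisfies $r\leq p$ and $r\Vdash x=y$ for some $\langle x,p\rangle\in Y$.
\item Every set $a$ has a canonical name $\check a$, with domain $\{\check b\mid b\in a\}$. The names $\check\omega$ and $\check\Q$ denote the natural numbers and the rationals, with their usual structure. Any sequence of names $x_n$ gives a name $f$ for a function on $\omega$ with $\Vdash f(\check n)=x_n$.
\end{enumerate}
We omit the checks on numbers and on ordinals. If $p$ forces that $f$ is a sequence of reals, then $f_n\coloneqq\{\langle\check r,q\rangle\mid r\in\Q,\ q\Vdash r\in f(n)\}$ satisfies $p\Vdash f_n=f(n)$.

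A forced existential statement need not have a single witness. However, as in the realizability interpretation used in \cite{MR}, it has an inhabited set of them.

\begin{lemma}\label{lem:witness}
If $\Vdash\exists y\,\varphi(y)$, then there is a name $Y$ such that $\Vdash\exists y\,(y\in Y)\wedge\forall y\in Y\,\varphi(y)$.
\end{lemma}

\begin{proof}
By (F1) and Strong Collection, for each $p$ there is a set of pairs $\langle y,q\rangle$ with $q\Vdash\varphi(y)$ whose second coordinates cover $p$. Apply Strong Collection over $p\in\PP$, take the union, and use (F3).
\end{proof}

\begin{lemma}\label{lem:pow}
Theorem~\ref{thm:sound} holds with \CZFP\ in place of \CZF.
\end{lemma}

\begin{proof}
Given a name $a$, let $B$ consist of the pairs $\langle y,p\rangle$ where $y$ is determined by a subset of $\dom(a)\times\PP$ and $p\in\PP$. This is a set by Power Set. For any name $z$, put $y=\{\langle w,p\rangle\mid w\in\dom(a),\ p\Vdash w\in z\}$. Then $\Vdash z\subseteq a\to z=y$. Hence $B$ is forced to contain every subset of $a$, and Bounded Separation in the model gives the power set.
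\end{proof}

\begin{lemma}\label{lem:glue}
Let $U_1,\dots,U_k$ be downward closed sets and $x_1,\dots,x_k$ names. Suppose that each $p\in U_j$ forces $x_j\in\R$ and each $p\in U_j\cap U_{j'}$ forces $x_j=x_{j'}$. Then there is an explicitly defined name $x$ such that each $p\in U_j$ forces $x=x_j$.
\end{lemma}

\begin{proof}
Take $x=\{\langle\check r,p\rangle\mid r\in\Q\wedge\exists j\,(p\in U_j\wedge p\Vdash r\in x_j)\}$ and use (F3).
\end{proof}

\section{The Space of a Relation}\label{sec:space}

Fix a set $T$ and a relation $\prec$ on it. Neither is assumed to be decidable, and $\prec$ need not be well-founded.

The space will be made of \emph{blocks}, each labelled by an element $t$ of $T$. A block has two ends, which are joined, for each $n\geq1$, by a path with $2^n$ edges. Every edge is filled in with one smaller block for each $t'\prec t$. The edges in even position accumulate at one copy of Cantor space and those in odd position at another. Near a point of either copy the paths fall apart into separate edges, and this lets us construct approximations. On the other hand, by compactness, any neighbourhood of both copies contains a whole path, and this limits what the approximations can do.

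For a finite binary string $s$ we write $|s|$ for its length and $[s]<2^{|s|}$ for the number it represents, with the last digit least significant. Juxtaposition denotes concatenation.

\begin{defn}
A \emph{block} of depth $k$ is a sequence $\sigma=\langle t_0,s_1,t_1,\dots,s_k,t_k\rangle$, where $t_k\prec\dots\prec t_0$ are in $T$ and each $s_j$ is a non-empty binary string. Its \emph{label} is $\ell(\sigma)\coloneqq t_k$. The \emph{children of $\sigma$ over $s$} are the blocks $\sigma^\frown\langle s,t'\rangle$ with $t'\prec\ell(\sigma)$. An \emph{edge} is a pair $(\sigma,s)$ with $s$ a non-empty binary string.
\end{defn}

\begin{defn}
The \emph{vertices} are the following distinct formal objects:
\begin{itemize}
\item $a_\sigma$ and $b_\sigma$, for each block $\sigma$ of depth $0$,
\item $v(\sigma,n,k)$, for each block $\sigma$, $n\geq1$ and $0<k<2^n$. These are the \emph{inner vertices} of $\sigma$.
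\end{itemize}
We extend the notation by recursion on depth. Put $v(\sigma,n,0)\coloneqq a_\sigma$ and $v(\sigma,n,2^n)\coloneqq b_\sigma$. The \emph{endpoints} of the edge $(\sigma,s)$ are $v(\sigma,|s|,[s])$ and $v(\sigma,|s|,[s]+1)$. If $\tau$ is a child of $\sigma$ over $s$, then $a_\tau$ and $b_\tau$ are these two endpoints, in this order.
\end{defn}

\begin{defn}
The \emph{cells} of $\sigma$ are the triples $(\sigma,i,u)$ with $i\in\{0,1\}$ and $u$ a binary string. Its \emph{top cells} are the two with $u=\emp$. For an edge $(\sigma,s)$, let $D(\sigma,s)$ consist of its two endpoints together with the cells and inner vertices of all blocks which equal or extend a child of $\sigma$ over $s$.

Let $\PP$ be the disjoint union of the vertices and the cells. The only condition below a vertex is that vertex, and
\[
p\leq(\sigma,i,u)\quad\text{iff}\quad\text{for some string }w,\ \ p=(\sigma,i,uw)\ \text{ or }\ p\in D(\sigma,uwi).
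\]
We write $Z_\sigma$ for the set of conditions below one of the top cells of $\sigma$.
\end{defn}

\noindent By induction on depth, if $\tau$ equals or extends a child of $\sigma$ over $s$, then $a_\tau$ and $b_\tau$ lie in $D(\sigma,s)$. So $D(\sigma,s)$ is downward closed and $\leq$ is transitive. It also follows that
\begin{equation}\label{eq:D}
D(\sigma,s)=\{\text{the endpoints of }(\sigma,s)\}\cup\bigcup\{Z_\tau\mid\tau\text{ is a child of }\sigma\text{ over }s\}.
\end{equation}
Note that every condition has a vertex below it, and that $Z_\sigma$ contains every $v(\sigma,n,k)$.

\begin{defn}
A sieve $U$ on $p$ \emph{covers} $p$ if:
\begin{enumerate}[label=(C\arabic*)]
\item every vertex below $p$ is in $U$, and
\item for every cell $(\tau,j,u)\leq p$ there is some $m$ such that $(\tau,j,uw)\in U$ for all $w$ of length $m$.
\end{enumerate}
\end{defn}

\begin{prop}
This defines a presentable formal space.
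\end{prop}

\begin{proof}
The first two axioms are immediate. For the third, let $U$ cover $p$ and let $U'$ cover each member of $U$. A vertex below $p$ is in $U$, and hence in $U'$. Given a cell $(\tau,j,u)\leq p$, take $m$ as in (C2) for $U$. Each of the $2^m$ cells $(\tau,j,uw)$ has some $m_w$ as in (C2) for $U'$. Finitely many choices can be made in \CZF, and $m+\max_wm_w$ works because $U'$ is downward closed.

For presentability, let $F$ be given by Fullness for the set of cells below $p$ and $\omega$. For $R\in F$, let $U_R$ be the sieve generated by the vertices below $p$ and the cells $(\tau,j,uw)$ such that $\langle(\tau,j,u),|w|\rangle\in R$. Each $U_R$ covers $p$. If $U$ covers $p$, then (C2) describes a total relation, which includes some $R\in F$, and then $U_R\subseteq U$. Finally, an inhabited union of sets with the property of $F$ again has that property, so Strong Collection gives such an $F$ as a function of $p$.
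\end{proof}

\noindent The reason for separating the two parities is the next lemma. Let $c=(\sigma,i,u)$ be a cell and $m\in\omega$. The \emph{$m$-pieces} of $c$ are the finitely many sets
\[
\dn(\sigma,i,uw)\quad\text{for }|w|=m\qquad\text{and}\qquad D(\sigma,uwi)\quad\text{for }|w|<m.
\]
We call these \emph{cell pieces} and \emph{edge pieces} respectively.

\begin{lemma}\label{lem:pieces}
The union of the $m$-pieces covers $c$. Let $z$ be $a_\sigma$ if $i=0$ and $b_\sigma$ if $i=1$. Then two different pieces have no element in common, except possibly $z$. If $z\leq c$, then every digit of $u$ is $i$, and the only cell piece containing $z$ is the one with $w=i^m$.
\end{lemma}

\begin{proof}
Each set $D(\sigma,uwi)$ is either an edge piece or is included in the cell piece given by the first $m$ digits of $w$. Each cell $(\sigma,i,uw)$ with $|w|\geq m$ lies in exactly one piece. This gives (C1) and (C2).

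For the rest, it suffices to consider $D(\sigma,s)\cap D(\sigma,s')$ for distinct strings $s$ and $s'$ ending in $i$. A cell or inner vertex of a block properly extending $\sigma$ determines the string following $\sigma$ in that block. So a common element must be an endpoint of both edges. An inner vertex $v(\sigma,n,k)$ is an endpoint only for the two strings of length $n$ representing $k-1$ and $k$, and these have different last digits. Finally, $a_\sigma$ is an endpoint exactly for the strings $0^n$, and $b_\sigma$ exactly for the strings $1^n$.
\end{proof}

\noindent From now on all forcing is over this space. We write $\sigma\Vdash\varphi$ to mean that both top cells of $\sigma$ force $\varphi$.

If $v$ is a vertex, then $\dn v=\{v\}$ and this is the only sieve covering $v$. So forcing at $v$ commutes with all connectives and with quantifiers over $\omega$ and $\Q$. It follows that if $v\Vdash x\in\R$, then
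\[
x(v)\coloneqq\{r\in\Q\mid v\Vdash r\in x\}
\]
is a real. It also follows that $v$ forces an equation, an inequality or a statement of convergence between reals exactly when that statement holds of their values at $v$.

We end this section by defining one particular real. Assign closed rational intervals by recursion on depth. If $\sigma$ has depth $0$, let $I(\sigma)=[0,1]$. Divide $I(\sigma)$ into $2^{|u|}$ equal parts, numbered from the left starting at $0$, and let $I(\sigma,u)$ be part number $[u]$. For a child $\tau$ of $\sigma$ over $s$, let $I(\tau)=I(\sigma,s)$. Now give the cell $(\sigma,i,u)$ the interval $I(\sigma,u)$, and give the vertex $v(\sigma,n,k)$ the one-point interval lying a fraction $k/2^n$ of the way along $I(\sigma)$. This is consistent with our identifications of vertices, and $q\leq p$ implies $I(q)\subseteq I(p)$. Put
\[
g\coloneqq\{\langle\check r,p\rangle\mid r\in\Q,\ p\in\PP,\ r<\min I(p)\}.
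\]

\begin{lemma}\label{lem:g}
Every condition $p$ forces that $g$ is a real lying in $I(p)$. In particular, each vertex forces $g\in\Q$, and $g(a_\sigma)=0$ and $g(b_\sigma)=1$ when $\sigma$ has depth $0$.
\end{lemma}

\begin{proof}
If $r<\min I(p)$, then $p\Vdash r\in g$. If $r\geq\max I(p)$, then no vertex below $p$ forces $r\in g$. Hence no condition below $p$ does, and $p\Vdash r\notin g$. It is clear from (F3) that $g$ is forced to be open and downward closed. Given rationals $r<r'$, the conditions whose interval is shorter than $r'-r$ cover every condition, and each of them forces $r\in g$ or forces $r'\notin g$.
\end{proof}

\section{Limits and Accessibility}\label{sec:limits}

We first show that one limit suffices to pass from the children of a block to the block itself.

\begin{lemma}\label{lem:upper}
Let $\chi(x)$ be a formula, with names as parameters, such that $\Vdash\forall r\in\Q\,\chi(r)$. Suppose that $\tau\Vdash\chi(g)$ for every child $\tau$ of $\sigma$. Then $\sigma$ forces that $g$ is the limit, with rate $2^{-m}$, of a sequence of reals satisfying $\chi$.
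\end{lemma}

\begin{proof}
Fix a top cell $c=(\sigma,i,\emp)$ and $m\in\omega$. For $|w|=m$, let $d_w$ be $\min I(\sigma,w)$ if $i=0$ and $\max I(\sigma,w)$ if $i=1$. We use Lemma~\ref{lem:glue} to define a name $h_m$ which equals $d_w$ on the cell piece $\dn(\sigma,i,w)$ and equals $g$ on every edge piece. By Lemma~\ref{lem:pieces}, agreement only has to be checked at the vertex $z$, and there $g(z)=d_{i^m}$.

The pieces cover $c$ and $I(\sigma,w)$ has length at most $2^{-m}$, so $c\Vdash|g-h_m|\leq2^{-m}$. Every member of a cell piece forces that $h_m$ is rational. By \eqref{eq:D}, a member of an edge piece is either a vertex, which forces that $g$ is rational, or lies in $Z_\tau$ for a child $\tau$, in which case it forces $\chi(g)$. Thus $c\Vdash\chi(h_m)$. Since $h_m$ was defined explicitly from $m$, these names form a sequence, and (F4) finishes the proof.
\end{proof}

\noindent We now show that there is no quicker way to reach $g$.

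\begin{defn}
A name $x$ \emph{splits} the block $\sigma$ if $x(a_\sigma)\apart x(b_\sigma)$. It splits an edge if its values at the two endpoints are apart. In each case the two vertices are required to force $x\in\R$.
\end{defn}

\noindent If $x$ splits $(\sigma,s)$, then it splits every child of $\sigma$ over $s$. Also, suppose that two vertices both force that $f$ is a sequence of reals converging to $x$. If the values of $x$ at these vertices are apart, then so are the values of $f_n$ for some $n$.

\begin{lemma}\label{lem:path}
Suppose that $\sigma\Vdash x\in\R$ and $x$ splits $\sigma$. Let $U$ be a downward closed set covering both top cells of $\sigma$. Then there are $c\in U$ and an edge $(\sigma,s)$, split by $x$, such that $D(\sigma,s)\subseteq\dn c$.
\end{lemma}

\begin{proof}
By (C2) there is some $m$ such that $(\sigma,i,u)\in U$ for both values of $i$ and all $u$ of length $m$. The edges $(\sigma,s)$ with $|s|=m+1$ form a finite path from $a_\sigma$ to $b_\sigma$. Since $x(a_\sigma)\apart x(b_\sigma)$, one of these edges is split by $x$. Write its string as $s=ui$ and take $c=(\sigma,i,u)$.
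\end{proof}

\noindent For a name $a$, define $\rho(a)\coloneqq\{\rho(b)\mid b\in\dom(a)\}$ by recursion. Then $\rho(\check a)=a$.

\begin{lemma}\label{lem:lower}
Let $a$ and $x$ be names. If $\sigma\Vdash x\in C_a$ and $x$ splits $\sigma$, then $\ell(\sigma)\in A_{\rho(a)}$.
\end{lemma}

\begin{proof}
We use induction on the name $a$, for all $x$ and $\sigma$ at once. By the definition of $C_a$ and (F1), the top cells of $\sigma$ are covered by a downward closed set $U$ such that, for every $q\in U$, either
\begin{itemize}
\item $q\Vdash x=r$ for some $r\in\Q$, or
\item there are $b\in\dom(a)$ and a name $f$ such that $q$ forces that $f$ is a sequence in $C_b$ converging to $x$.
\end{itemize}
Take $c\in U$ and $(\sigma,s)$ from Lemma~\ref{lem:path}. Both endpoints of this edge lie below $c$, so $c$ is not of the first kind. Let $b$ and $f$ be as in the second, and fix $n$ such that $f_n$ splits $(\sigma,s)$.

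Let $t'\prec\ell(\sigma)$ and $\tau=\sigma^\frown\langle s,t'\rangle$. Then $Z_\tau\subseteq\dn c$, so $\tau\Vdash f_n\in C_b$, and $f_n$ splits $\tau$. By the inductive hypothesis, $t'\in A_{\rho(b)}$. As $t'$ was arbitrary, $\ell(\sigma)\in\Gamma(A_{\rho(b)})\subseteq A_{\rho(a)}$.
\end{proof}

\noindent The same reasoning turns progressive sets into complete fields.

\begin{lemma}\label{lem:field}
Let $S\subseteq T$ be a progressive set. There is a name $K$, forced to be a complete subfield of $\R$, such that $\ell(\sigma)\in S$ whenever $\sigma\Vdash x\in K$ and $x$ splits $\sigma$.
\end{lemma}

\begin{proof}
Say that a name $x$ is \emph{tame at $p$} if $p\Vdash x\in\R$ and $\ell(\tau)\in S$ for every block $\tau$ with $Z_\tau\subseteq\dn p$ which is split by $x$. Being a real is a bounded property, so by (F2) tameness can be used in Separation. It passes to smaller conditions, and from $x$ to $y$ if $p\Vdash x=y$. We begin with an observation:
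\begin{itemize}
\item[$(*)$] If $x$ splits $\sigma$, and $x$ is tame at every member of a downward closed set covering both top cells of $\sigma$, then $\ell(\sigma)\in S$.
\end{itemize}
Indeed, take $c$ and $(\sigma,s)$ from Lemma~\ref{lem:path}. Every child of $\sigma$ over $s$ is split by $x$ and lies below $c$, so its label is in $S$. Hence $\ell(\sigma)\in\Gamma(S)\subseteq S$. It follows from $(*)$ that a name which is tame locally below $p$ is tame at $p$.

Next, apply Lemma~\ref{lem:witness} to the statement that $\R$ is a set, obtaining a name $Y$, and let $N=\bigcup\{\dom(y)\mid y\in\dom(Y)\}$. Any name which $p$ forces to be a real is, locally below $p$, equal to a member of $N$. Put
\[
K\coloneqq\{\langle x,p\rangle\in N\times\PP\mid x\text{ is tame at }p\}.
\]
By (F3) and the previous paragraph, for every name $y$ and condition $q$,
\[
q\Vdash y\in K\quad\text{if and only if}\quad y\text{ is tame at }q.
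\]
The final assertion of the lemma is now $(*)$, applied to the set $Z_\sigma$.

It remains to check the closure properties. Rational constants split nothing, so they are tame. Suppose that $q$ forces that $y$ is obtained from $x_1,x_2\in K$ by one of the field or lattice operations. If $y$ splits a block below $q$, then by strong extensionality so does $x_1$ or $x_2$, and therefore the label of that block is in $S$. So $y$ is tame at $q$. Similarly, if $q$ forces that $f$ is a sequence in $K$ converging to $y$, then any block below $q$ which is split by $y$ is split by some $f_n$, and again $y$ is tame at $q$.
\end{proof}

\noindent Let $(\mathrm{CC})$ be the statement that there is a complete set $M\supseteq\Q$ of reals which is contained in every complete subfield of $\R$. We can now pull information about limits in the model back to the ground universe.

\begin{theorem}\label{thm:transfer}
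$(\CZF)$ Let $\prec$ be a relation on a set $T$, and force over the associated space.
\begin{enumerate}
\item If $\Vdash$ ``some $C_a$ is complete'', then there is a set $a$ such that $A_a$ is progressive.
\item If $\Vdash(\mathrm{CC})$, then $T$ has a least progressive subset.
\end{enumerate}
\end{theorem}

\begin{proof}
For a formula $\chi$ with names as parameters, let
\[
W_\chi\coloneqq\{t\in T\mid\sigma\Vdash\chi(g)\text{ for every block }\sigma\text{ with label }t\}.
\]
Suppose it is forced that $\chi$ holds of the rationals and is preserved by limits. The children of a block with label $t$ have labels $t'\prec t$, so Lemma~\ref{lem:upper} shows that the class $W_\chi$ is progressive. Recall also that, by Lemma~\ref{lem:g}, $g$ splits the block $\langle t\rangle$ for every $t\in T$.

For the first item, use Lemma~\ref{lem:witness} to find a name $Y$ for an inhabited set of indices of complete stages. By Proposition~\ref{prop:basic}, it is forced that each of these stages equals $C$, and hence that $C_Y=C$ is complete. Let $\chi(x)$ be $x\in C_Y$. Since $W_\chi$ is progressive, $A_{\rho(Y)}\subseteq W_\chi$. Conversely, if $t\in W_\chi$, then Lemma~\ref{lem:lower} applied to $\langle t\rangle$ gives $t\in A_{\rho(Y)}$. Thus $A_{\rho(Y)}=W_\chi$ is progressive.

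For the second item, let $Y$ name an inhabited set of witnesses to $(\mathrm{CC})$ and let $\chi(x)$ be $\forall M\in Y\,(x\in M)$. This formula is bounded, so $W_\chi$ is a set by (F2), and it is progressive. Let $S$ be any progressive set and take $K$ from Lemma~\ref{lem:field}. Since $Y$ is inhabited, $\Vdash\forall x\,(\chi(x)\to x\in K)$. So if $t\in W_\chi$, then $\langle t\rangle\Vdash g\in K$, and therefore $t\in S$.
\end{proof}

\section{Closure Ordinals}

We now work in \ZFC. Fix an ordinal $\lambda\geq1$, and take $T=\lambda$ with $\prec$ the membership relation. Then $A_\alpha=\alpha$ for all $\alpha\leq\lambda$.

Our formal space comes from an ordinary topological space $X$. Its points are the vertices and the triples $(\tau,j,\xi)$ with $\xi\in2^\omega$. The basic open set $O_p$ consists of the vertices below $p$ and those $(\tau,j,\xi)$ such that $(\tau,j,\xi{\upharpoonright}n)\leq p$ for some $n$. We have $O_p\cap O_q=\bigcup\{O_r\mid r\leq p,q\}$. By the compactness of $2^\omega$, a sieve $U$ on $p$ covers $p$ if and only if $O_p=\bigcup_{q\in U}O_q$. So our model is the topological model over $X$, and it satisfies \IZF\ by \cite{Gra}.

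In this setting, Lemma~\ref{lem:upper} can be extended from $g$ to all reals.

\begin{lemma}\label{lem:all}
If a vertex forces $x\in\R$, then it forces $x\in C_1$. If a cell of a block with label $t$ forces $x\in\R$, then it forces $x\in C_{t+1}$.
\end{lemma}

\begin{proof}
For a vertex $v$, take a rational sequence converging to $x(v)$ with rate $2^{-n}$. For a cell $c=(\sigma,i,u)$ we use induction on $t=\ell(\sigma)$. It suffices to find, for each $n$, a name $h$ such that $c\Vdash h\in C_t\wedge|x-h|\leq2^{-n}$.

By (F1) and (C2), there are $m$ and rationals $d_w$, for $|w|=m$, such that $(\sigma,i,uw)\Vdash|x-d_w|\leq2^{-n}$. Let $h$ equal $d_w$ on the corresponding cell piece. To define $h$ on the edge pieces, let $z$ be as in Lemma~\ref{lem:pieces}.

If $t=0$, then the edge pieces consist of finitely many vertices. Give $h$ the value $d_{i^m}$ at $z$, if $z$ occurs, and at every other such vertex $v$ give it a rational value within $2^{-n}$ of $x(v)$. Then $c\Vdash h\in\Q$.

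If $t>0$, let $\delta=d_{i^m}-x(z)$ if $z\leq c$, and $\delta=0$ otherwise. Then $|\delta|\leq2^{-n}$. Let $h$ equal $x+\check\delta$ on the edge pieces, which agrees with the cell pieces at $z$. Every member of an edge piece is a vertex or a cell of a block with label $t'<t$. So it forces $h\in C_1$ or $h\in C_{t'+1}$, and both of these stages are included in $C_t$.
\end{proof}

\ThmLength

\begin{proof}
For the first item we use $X$. Lemma~\ref{lem:all} gives $\Vdash\R=C_\lambda$. Let $\alpha<\lambda$ and $\sigma=\langle\alpha\rangle$. By the same lemma, $\sigma\Vdash g\in C_{\alpha+1}$, that is, $\sigma\Vdash g\in\Lim(C_\alpha)$. If we had $\sigma\Vdash g\in C_\alpha$, then Lemma~\ref{lem:lower} would give $\alpha\in A_\alpha=\alpha$. So it is not forced that $C_\alpha$ is complete.

For the second item we use the product $X^\omega$. In any topological model, the reals over an open set $U$ are the continuous functions $U\to\R$ \cite{FH}, and a sequence of reals over $U$ is a sequence of such functions. Unfolding the definition, $U\Vdash f\in C_\alpha$ if and only if every point of $U$ has a neighbourhood $U'$ on which $f$ is either a rational constant, or is forced to be the limit of a sequence of functions that $U'$ forces into $C_\beta$, for one $\beta<\alpha$. Being forced to be the limit means that $|f-f_n|\leq2^{-n}$ on $U'$ or, on the other reading, that for each $k$ every point has a neighbourhood on which $|f-f_n|\leq2^{-k}$ for all large $n$. These conditions are preserved by composing with a continuous map between spaces. By induction on $\alpha$, so is membership of $C_\alpha$.

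Suppose that $\alpha<\lambda$ and some non-empty open $U\subseteq X^\omega$ forces that $C_\alpha$ is complete. We may assume that $U$ restricts only the coordinates below some $k$. Let $O\subseteq X$ be the union of the open sets given by the top cells of $\langle\alpha\rangle$, and let $U'=\{y\in U\mid y_k\in O\}$. The function $y\mapsto g(y_k)$ is forced by $U'$ to lie in $C_{\alpha+1}$, and therefore in $C_\alpha$. Fixing all coordinates other than $k$ gives a continuous map $O\to U'$, and composing with it yields $O\Vdash g\in C_\alpha$. This contradicts the first part of the proof. So ``$C_\alpha$ is complete'' has empty truth value, and its negation holds.
\end{proof}

\begin{cor}
If $\alpha$ is finite or $\alpha=\omega$, then $\IZF+(\R=C_{\alpha+1})$ does not prove that $C_\alpha$ is complete.
\end{cor}

\section{The Cauchy Completion in Constructive Set Theory}

By Theorem~\ref{thm:transfer}, it remains to see that our theories cannot produce well-founded parts. We first collect the proof theory that we need, and then treat \CZFP\ and \CZF\ in turn.

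\subsection{Proof-Theoretic Preliminaries}

The $\Sigma_0^{\mathcal P}$-formulae are those whose quantifiers are all bounded by $\in$ or by $\subseteq$. The theory \IKPP\ is intuitionistic Kripke-Platek set theory with Power Set, and with Separation and Collection for these formulae. The following two results are the ones combined in \cite[Section 7]{MR}. We state them only for $\Sigma_1$-sentences, which is a special case of each. The first is proved by realizability with sets of witnesses and the second by ordinal analysis.

\begin{theorem}[\cite{Rat} 4.8]\label{thm:cons}
Every $\Sigma_1$-sentence provable in \CZFP\ is provable in \IKPP.
\end{theorem}

\begin{theorem}[\cite{CR} 3.27]\label{thm:bound}
If \IKPP\ proves a $\Sigma_1$-sentence $\varphi$, then $\mathrm V_\gamma\models\varphi$ for some $\gamma$ below the Bachmann-Howard ordinal $\BH$.
\end{theorem}

\noindent The theory \IDO\ extends Heyting Arithmetic by a predicate for the least set $\mathcal O$ of numbers which contains $0$, contains $2^y$ whenever it contains $y$, and contains $3\cdot5^e$ whenever $e$ is the index of a total recursive function with all values in $\mathcal O$. Its axioms are these closure conditions, together with induction over $\omega$ and over $\mathcal O$ for all formulae of its language. The known reductions of \CZF\ to Kripke-Platek set theory \cite{GR}, of that theory to $\mathrm{ID}_1$ \cite{Jag}, and of $\mathrm{ID}_1$ to its intuitionistic version \cite{BFPS} give the following.

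\begin{theorem}\label{thm:id}
Provably in Heyting Arithmetic, if \IDO\ is consistent then so is \CZF.
\end{theorem}

\subsection{The Iteration in \texorpdfstring{\CZFP}{CZF with Power Set}}

\ThmPower

\begin{proof}
By Proposition~\ref{prop:basic}, both statements are equivalent to ``some $C_a$ is complete''. Suppose that \CZFP\ proves this. Fix an arithmetical formula $\prec$ defining a well-ordering of $\omega$ of type $\BH$. We do not need \CZFP\ to prove anything about it. By Lemma~\ref{lem:pow} and Theorem~\ref{thm:transfer},
\[
\CZFP\vdash\exists a\;\big(\Gamma(A_a)\subseteq A_a\big),
\]
where $\Gamma$ and $A_a$ are computed from $(\omega,\prec)$.

Over \CZF, this is equivalent to a $\Sigma_1$-sentence $\varphi$. Namely, $\varphi$ asserts the existence of $\omega$ with its addition and multiplication, a transitive set $z$, an element $a\in z$, and a function $F$ from $z$ to subsets of $\omega$ such that
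\[
\forall b\in z\;\Big(F(b)=\bigcup_{b'\in b}\Gamma(F(b'))\Big)\qquad\text{and}\qquad\Gamma(F(a))\subseteq F(a).
\]
All of these requirements are bounded. By Theorems~\ref{thm:cons} and~\ref{thm:bound}, $\varphi$ holds in $\mathrm V_\gamma$ for some $\gamma<\BH$. Since bounded formulae are absolute, there really is a set $a$ of rank less than $\gamma$ for which $A_a$ is progressive.

However, in \ZFC\ an induction on rank shows that $A_a$ consists of the numbers whose position in $\prec$ is less than $\rank(a)$. As $\rank(a)<\BH$, there is a number in position exactly $\rank(a)$. It belongs to $\Gamma(A_a)$ but not to $A_a$, which is a contradiction.
\end{proof}

\noindent In \CZFP\ the intersection $E$ of all complete sets containing $\Q$ is a set, and $C\subseteq E$. So in this theory the constructions from above and from below cannot be shown to agree.

\begin{cor}
\CZFP\ proves that $\Q$ has a Cauchy completion $E$, but it does not prove that every element of $E$ lies in some $C_\alpha$.
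\end{cor}

\subsection{The Completion in \texorpdfstring{\CZF}{CZF}}

\ThmCZF

\begin{proof}
Suppose that $\CZF\vdash(\mathrm{CC})$. By Theorems~\ref{thm:sound} and~\ref{thm:transfer}, \CZF\ proves that every relation on a set has a least progressive subset. We show that it then proves its own consistency.

Work in \CZF. Let $B(x)$ say that $x$ is $0$, or a power of $2$, or $3\cdot5^e$ with $e$ the index of a total recursive function. Let $y\prec x$ say that $x=2^y$, or that $x=3\cdot5^e$ and $y$ is a value of the function with index $e$. A set $S\subseteq\omega$ satisfies the closure conditions of \IDO\ exactly when
\begin{equation}\label{eq:O}
\forall x\;\big(B(x)\wedge x\in\Gamma(S)\to x\in S\big).
\end{equation}
Let $W$ be the least progressive subset of $\omega$. Let $H$ be the set of $x$ such that $B(y)$ holds for every $y$ reached from $x$ by a finite $\prec$-descending sequence, including $x$ itself. Then $W\cap H$ satisfies \eqref{eq:O}. Moreover, if a set $S$ satisfies \eqref{eq:O}, then $\{x\in\omega\mid x\in H\to x\in S\}$ is progressive, and so $W\cap H\subseteq S$.

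Interpret $\mathcal O$ as $W\cap H$. The resulting structure is a set, so \CZF\ can define its satisfaction relation by recursion on formulae, and every formula defines a subset of $\omega$. Therefore all instances of both induction schemes hold in it. By soundness, \IDO\ is consistent, and by Theorem~\ref{thm:id} so is \CZF. This contradicts G\"odel's second incompleteness theorem, and hence $\CZF\nvdash(\mathrm{CC})$.

A Cauchy completion of $\Q$ is clearly a witness to $(\mathrm{CC})$. Finally, suppose that $F$ is an initial Cauchy complete Archimedean ordered field. The unique homomorphism $F\to\R$ is an order embedding, so sequences in its image $M$ lift uniquely to $F$. Thus $M$ is complete and contains $\Q$. If $K$ is a complete subfield of $\R$, then there is a homomorphism $F\to K$, and by uniqueness its composite with the inclusion is the map $F\to\R$. So $M\subseteq K$, and $M$ is a witness to $(\mathrm{CC})$.
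\end{proof}

\noindent The same argument shows that \CZF\ does not even prove that there is a \emph{minimal} complete set containing $\Q$. The intersection of two such complete sets is complete, so a minimal one would be least.

\section{Other Spaces and Other Completions}

We have considered three demands that one might make on the completion of the rationals:
\begin{itemize}
\item that it is reached in a number of steps which can be fixed in advance;
\item that it is reached at some ordinal;
\item that it exists as a set.
\end{itemize}
The first cannot be met across the topological models of \IZF, the second is unprovable in \CZFP, and the third is unprovable in \CZF.

Our spaces are far from Hausdorff, since neighbouring edges are held together by a shared vertex which limit points of both edges cannot be separated from. It would be interesting to know whether long iterations also occur over the spaces one meets in analysis.

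\begin{question}
Which ordinals occur as the length of the iteration in topological models over metrizable spaces?
\end{question}

\noindent In a topos, the interval objects of Escard\'o and Simpson are the closed intervals of the Cauchy completion \cite{ES2}. Their universal property makes sense in \CZF. To deduce from Theorem~\ref{thm:czf} that they need not exist there, one would want to know that an interval object embeds in $\R$, and we have not proved this without Power Set.

\begin{question}
Does \CZF\ prove that the category of sets has an interval object?
\end{question}

\end{document}
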